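\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Prob{\mathbf P}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\cE{\mathcal E}
\def\tO{\widetilde O}
\def\tr{\operatorname{tr}}
\def\step#1{\medskip\noindent{\bf STEP #1}.}

\title{Normal probabilities of Voronoi polyhedra and the Tukey--Kramer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coverage probability of the Tukey--Kramer intervals for $k$ correlated normal means is the probability content of a convex polyhedron. A conjecture from the 1950s says that it is smallest when the estimators are independent with equal variances. We prove the conjecture up to an error that tends to zero as $k\to\infty$, uniformly over all covariance matrices and all levels. For every $k$, we prove it exactly when the standard errors of the differences take two values or form a tree metric. We also prove it for every $k$ and every covariance matrix when each standard error is replaced by its first Newton approximation. The proofs rest on a differential inequality for the normal probability of the Voronoi polyhedron of a lattice.
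\\\noindent
MSC classes: 60E15, 62J15, 52B11
\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_k)$, $k\geq2$, be a centered normal random vector, and let $d_{ij}$ be the standard deviation of $X_i-X_j$. For $c>0$, the inequalities $|x_i-x_j|\leq c\,d_{ij}$ define a convex polyhedron with probability content
\[
\Psi_X(c)=\Prob\bigl(|X_i-X_j|\leq c\,d_{ij}\ \text{ for all } i,j\bigr).
\]
When the $X_i$ are independent and identically distributed, we write $\Psi_k(c)$ for this function. It is, up to scale, the distribution function of the range of a normal sample. If $X$ is the error in an estimate of $k$ means, then $\Psi_X(c)$ is the coverage probability of the simultaneous intervals of Tukey \cite{tukey} and Kramer \cite{kramer}. Their procedure determines $c$ from $\Psi_k(c)=1-\alpha$, whatever the covariance is. Its validity is therefore the assertion that
\begin{equation}\label{TK}
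\Psi_X(c)\geq\Psi_k(c)\qquad\text{for all $X$ and all $c>0$}.
\end{equation}
This is the Tukey--Kramer conjecture for correlated means, also called the generalized Tukey conjecture; see \cite{ht}. Hayter proved \eqref{TK} for independent $X_i$ in \cite{hayter84}, and for $d_{ij}^2$ of the form $a_i+a_j$ in \cite{hayter89}. Brown \cite{brown} proved it for $k=3$. As far as we know, these are the only cases that have been settled. The inequality of \v Sid\'ak \cite{sidak} applies to every covariance, but at a fixed level $\alpha$ the lower bound that it gives for $\Psi_X(c)$ tends to $0$ as $k\to\infty$.

Multiple comparisons are one of the main reasons for studying normal probabilities of polyhedra. Naiman and Wynn \cite{nw} approached them through inclusion--exclusion identities. Koyama \cite{koyama1} gave a Pfaffian equation for the probability content of any polyhedron in general position, extending the formula of Plackett \cite{plackett}. In \cite{koyama2}, he identified its unknown functions with integrals over faces and applied it to the range distribution $\Psi_k$. These methods evaluate the probability for one covariance at a time. Our purpose is to use derivatives of the same kind to bound it for all covariances at once.

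To do so, we must determine the sign of a sum of integrals over facets. We replace the given polyhedron by a smaller one, the Voronoi polyhedron of a suitable lattice. Its facets are centrally symmetric, and for a particular deformation of the covariance this symmetry bounds each facet integral from one side. The symmetry is classical \cite{cs}. Regev and Stephens-Davidowitz \cite{rsd} used it to differentiate the Gaussian mass of a Voronoi cell when the cell and the Gaussian measure come from the same quadratic form. Here the two forms differ, and we combine the symmetry with Anderson's inequality \cite{anderson}.

We obtain three results. First, the conjecture is asymptotically true with no assumption on the covariance (Theorem \ref{th:asym}):
\[
\lim_{k\to\infty}\ \sup_{X,\,c}\ \bigl(\Psi_k(c)-\Psi_X(c)\bigr)=0 .
\]
Second, for every $k$, every covariance and every $s>0$ (Theorem \ref{th:newton}),
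\[
\Prob\Bigl(|X_i-X_j|\leq \frac c2\Bigl(s+\frac{d_{ij}^2}{s}\Bigr)\ \text{ for all } i,j\Bigr)\geq\Psi_k(c).
\]
The factor $(s+d_{ij}^2/s)/2$ is the Newton approximation of $d_{ij}$ starting from $s$, and it exceeds $d_{ij}$ only by $(d_{ij}-s)^2/(2s)$. Third, \eqref{TK} holds exactly when the $d_{ij}$ take two values or form a tree metric (Theorem \ref{th:exact}). This covers all partially balanced block designs with two associate classes, and it contains Brown's theorem. We do not prove \eqref{TK} exactly for an arbitrary covariance and a fixed $k\geq4$. Remark \ref{rem:open} shows where the argument stops.

The sections are arranged as follows. Section \ref{sec2} reviews Voronoi polyhedra. Section \ref{sec3} derives the differential inequality. Section \ref{sec4} integrates it to obtain a comparison inequality for all lattices, and deduces the second result. Section \ref{sec5} treats the conjecture itself. The proof of the asymptotic theorem occupies the appendix.

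\section{Voronoi polyhedra}\label{sec2}

For a symmetric $N\times N$ matrix $G$, we write $G(n,m)=n^\top Gm$ and $G(n)=G(n,n)$. If $G$ is positive definite, we put
\[
P(G)=\{x\in\R^N:\ n\cdot x\leq G(n)\ \text{ for all } n\in\Z^N\}.
\]
This is the image under $2G$ of the Voronoi cell of $\Z^N$ for the norm $G(\cdot)^{1/2}$. It is symmetric about the origin, and the inequalities for the unit vectors show that it is bounded. Since $G(n)$ grows quadratically, finitely many inequalities define $P(G)$, and one finite set serves for all matrices near $G$. We may also restrict $n$ to primitive vectors.

For $n\neq0$, let $F_n=\{x\in P(G): n\cdot x=G(n)\}$. We call $n$ \emph{relevant} for $G$ if $F_n$ is a facet. Relevant vectors are primitive. The next lemma is well known.

\begin{lemma}\label{lem:facet}
Let $n$ be relevant for $G$.
\begin{enumerate}
\item[(i)] The facet $F_n$ is centrally symmetric with center $Gn$.
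\item[(ii)] If $n=n'+n''$ with nonzero $n',n''\in\Z^N$, then $G(n',n'')<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in F_n$ and $m\in\Z^N$, we have
\[
m\cdot(2Gn-x)=2G(m,n)+(n-m)\cdot x-G(n)\leq 2G(m,n)+G(n-m)-G(n)=G(m),
\]
with equality for $m=n$. This proves (i). On $F_n$ we have $G(n)=n'\cdot x+n''\cdot x\leq G(n')+G(n'')$, so $G(n',n'')\leq0$. Equality would put $F_n$ inside both $F_{n'}$ and $F_{n''}$. Then $n'$ and $n''$ would be parallel, which contradicts $G(n',n'')=0$.
\end{proof}

For positive definite $A$, let $p_A$ be the density of $N(0,A)$, and put
\[
\varphi(A,G)=\int_{P(G)}p_A(x)\,dx .
\]
A change of scale gives $\varphi(\lambda^2A,\lambda G)=\varphi(A,G)$ for $\lambda>0$.

For pairwise differences, we use the lattice $\Lambda=\{n\in\Z^k:\sum_i n_i=0\}$. We identify $n\in\Lambda$ with $(n_1,\dots,n_{k-1})\in\Z^{k-1}$, and we send $x\in\R^k$ to $(x_i-x_k)_{i<k}\in\R^{k-1}$. This preserves $n\cdot x$. The vectors $e_i-e_j$ $(i\neq j)$ are the \emph{roots} of $\Lambda$. A symmetric array $f=(f_{ij})$ with zero diagonal defines a form on $\Lambda$ by
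\[
q_f(n,m)=-\frac12\sum_{i,j}n_im_jf_{ij}.
\]
We have $q_f(e_i-e_j)=f_{ij}$, and more generally
\begin{equation}\label{roots}
2q_f(e_i-e_j,\,e_l-e_m)=f_{im}+f_{jl}-f_{il}-f_{jm}.
\end{equation}
We denote by $q_0$, $q_1$, $q_2$ the forms given by the arrays with off-diagonal entries $1$, $d_{ij}$, $d_{ij}^2$. Thus $q_0(n,m)=\frac12\sum_in_im_i$, and $q_2(n)$ is the variance of $n\cdot X$.

\begin{lemma}\label{lem:root}
\begin{enumerate}
\item[(i)] If $q_f$ is positive definite, then every $x\in P(q_f)$ satisfies $|x_i-x_j|\leq f_{ij}$ for all $i,j$.
\item[(ii)] We have $\varphi(q_0,cq_0)=\Psi_k(c)$.
\item[(iii)] The form $q_1$ is positive semidefinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) consists of the inequalities for the roots. If $\max_ix_i-\min_ix_i\leq c$, we may add a constant so that all $|x_i|\leq c/2$. Then $n\cdot x\leq\frac c2\sum_i|n_i|\leq cq_0(n)$ for $n\in\Lambda$. Hence $P(cq_0)$ is the set where the range is at most $c$. Since $q_0$ is the covariance form of independent $N(0,1/2)$ variables, (ii) follows. Part (iii) is Schoenberg's theorem \cite{schoenberg}. It follows from $d_{ij}=\sqrt{\pi/2}\,\mathbf E|X_i-X_j|$ and
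\[
-\frac12\sum_{i,j}n_in_j|x_i-x_j|=\int_{\R}\Bigl(\sum_{i:\,x_i\leq y}n_i\Bigr)^2dy\qquad\Bigl(\sum_in_i=0\Bigr).\qedhere
\]
\end{proof}

We handle singular covariances by approximation. If $X^t\to X$ almost surely and $b^t_{ij}\to b_{ij}$ as $t\to0$, then Fatou's lemma gives
\begin{equation}\label{fatou}
\Prob\bigl(|X_i-X_j|\leq b_{ij}\ \text{for all } i,j\bigr)\geq
\limsup_{t\to0}\Prob\bigl(|X^t_i-X^t_j|\leq b^t_{ij}\ \text{for all } i,j\bigr).
\end{equation}

\section{Derivative of the probability content}\label{sec3}

In this section, $A=A_t$ and $G=G_t$ are $C^1$ paths of positive definite matrices, and a dot denotes $d/dt$. For $n$ relevant for $G$, let $dS$ be the surface measure on $F_n$, and put
\[
\kappa_n=\frac1{|n|}\int_{F_n}p_A\,dS>0,\qquad
\bar x_n=\frac1{\kappa_n|n|}\int_{F_n}x\,p_A\,dS .
\]
Thus $\bar x_n$ is the Gaussian centroid of the facet. The following first-order formula is of the type found in \cite{koyama1,koyama2}. We give a direct proof, because $P(cq_0)$ is not in general position for $k\geq4$, and because the combinatorial type of $P(G_t)$ may change with $t$.

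\begin{lemma}\label{lem:der}
The function $t\mapsto\varphi(A_t,G_t)$ is of class $C^1$, and
\[
\frac d{dt}\varphi(A,G)=\sum_{n\ {\rm relevant}}\kappa_n\Bigl(\dot G(n)-\frac12\,n^\top\dot AA^{-1}\bar x_n\Bigr).
\]
\end{lemma}
\begin{proof}
Near a given time, fix a finite set of primitive vectors that defines $P(G_t)$. For $b=(b_n)$ with positive entries, let $f(b,t)$ be the integral of $p_{A_t}$ over the polytope $\{x:n\cdot x\leq b_n\}$. By Fubini's theorem, $f$ is the integral over $y\leq b_n$ of $|n|^{-1}$ times the integral of $p_{A_t}$ over the part of the hyperplane $n\cdot x=y$ that satisfies the other inequalities. No two of the bounding hyperplanes coincide. By dominated convergence, this inner integral is therefore continuous in all parameters near $y=b_n$. Hence $\partial f/\partial b_n$ exists and is continuous. At $b_n=G(n)$, it equals $\kappa_n$ if $n$ is relevant and $0$ otherwise.

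The density satisfies $\dot p_A=-\operatorname{div}(\frac12p_A\,\dot AA^{-1}x)$. So $\partial f/\partial t$ is continuous, and the divergence theorem gives $\partial f/\partial t=-\frac12\sum_n\kappa_nn^\top\dot AA^{-1}\bar x_n$. The chain rule completes the proof.
\end{proof}

The centroid $\bar x_n$ cannot be computed in general. The symmetry of the facet, however, controls it in one direction.

\begin{lemma}\label{lem:centroid}
For every relevant $n$, we have $(Gn)^\top A^{-1}\bar x_n\geq G(n)^2/A(n)$.
\end{lemma}
\begin{proof}
Make the substitution $z=A^{-1/2}x$. The facet becomes a convex set in a hyperplane at distance $G(n)/\sqrt{A(n)}$ from the origin. Let $z_0$ be the point of this hyperplane nearest to the origin. By Lemma \ref{lem:facet}(i), the facet has the form $z_0+w+S$. Here $z_0+w=A^{-1/2}Gn$, the vector $w$ and the convex set $S$ lie in $z_0^\perp$, and $S=-S$.

The function
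\[
h(\lambda)=\int_Se^{-|y+\lambda w|^2/2}\,dy
\]
is even, and it is nonincreasing for $\lambda\geq0$ by Anderson's inequality \cite{anderson}. (This also follows from its log-concavity \cite{prekopa}.) For $\bar z=A^{-1/2}\bar x_n$, we obtain $w\cdot\bar z=-h'(1)/h(1)\geq0$. Consequently,
\[
(z_0+w)\cdot\bar z=|z_0|^2+w\cdot\bar z\geq G(n)^2/A(n).\qedhere
\]
\end{proof}

We now deform the covariance so that only this direction appears.

\begin{proposition}\label{prop:main}
Suppose that $\dot A=2\lambda G+2\mu A$ with $\lambda\geq0$ and $\mu\in\R$. Then
\[
\frac d{dt}\varphi(A,G)\leq\sum_{n\ {\rm relevant}}\kappa_n\Bigl(\dot G(n)-\lambda\frac{G(n)^2}{A(n)}-\mu G(n)\Bigr).
\]
\end{proposition}
\begin{proof}
We have $\frac12n^\top\dot AA^{-1}\bar x_n=\lambda(Gn)^\top A^{-1}\bar x_n+\mu\,n\cdot\bar x_n$ and $n\cdot\bar x_n=G(n)$. Apply Lemmas \ref{lem:der} and \ref{lem:centroid}.
\end{proof}

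\section{A comparison inequality}\label{sec4}

The first application of Proposition \ref{prop:main} needs no information about the relevant vectors.

\begin{theorem}\label{th:lattice}
For all positive definite $N\times N$ matrices $A,B$ and all $c>0$,
\[
\varphi\Bigl(A,\ c\,\frac{A+B}2\Bigr)\geq\varphi(B,cB).
\]
\end{theorem}
\begin{proof}
For $t\geq0$, put $A_t=B+e^{-t}(A-B)$ and $G_t=c(A_t+B)/2$. Then
\[
\dot A_t=B-A_t=\frac2cG_t-2A_t,
\]
so Proposition \ref{prop:main} applies with $\lambda=1/c$ and $\mu=-1$. Write $u=A_t(n)$ and $v=B(n)$. The coefficient of $\kappa_n$ is
\[
c\Bigl(\frac{v-u}2-\frac{(u+v)^2}{4u}+\frac{u+v}2\Bigr)=-c\,\frac{(u-v)^2}{4u}\leq0 .
\]
Hence $\varphi(A_t,G_t)$ is nonincreasing. Its limit as $t\to\infty$ is $\varphi(B,cB)$.
\end{proof}

\begin{theorem}\label{th:newton}
For every centered normal vector $X$ in $\R^k$, and all $c>0$ and $s>0$,
\[
\Prob\Bigl(|X_i-X_j|\leq \frac c2\Bigl(s+\frac{d_{ij}^2}{s}\Bigr)\ \text{ for all } i\neq j\Bigr)\geq\Psi_k(c).
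\]
\end{theorem}
\begin{proof}
Replacing $X$ by $X/s$, we may take $s=1$. By \eqref{fatou}, we may add a small independent standard normal vector to $X$, and so assume that $q_2$ is positive definite. By Lemma \ref{lem:root}(i), the probability is at least $\varphi(q_2,c(q_2+q_0)/2)$. Theorem \ref{th:lattice} and Lemma \ref{lem:root}(ii) finish the proof.
\end{proof}

\begin{corollary}\label{cor:range}
Let $d_-$ and $d_+$ be the least and the greatest of the $d_{ij}$ $(i\neq j)$. Then
\[
\Prob\bigl(\max_iX_i-\min_iX_i\leq c\,d_+\bigr)\geq\Psi_k(c),
\]
and, if $d_->0$,
\[
\Psi_X\Bigl(c\,\frac{d_-+d_+}{2\sqrt{d_-d_+}}\Bigr)\geq\Psi_k(c).
\]
\end{corollary}
\begin{proof}
The case $d_+=0$ is trivial. Otherwise take $s=d_+$ for the first inequality and $s=\sqrt{d_-d_+}$ for the second.
\end{proof}

The first inequality says that, under a common bound on the variances of the differences, an independent sample has the stochastically largest range. Fernique's inequality \cite{fernique} gives this comparison for expectations of convex increasing functions of the range.

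\begin{example}
Suppose that the variances $d_{ij}^2$ lie within a factor $3/2$ of each other. Then the Tukey--Kramer intervals, lengthened by $0.52\%$, have at least their nominal coverage, for every $k$ and every level. For a factor $2$, a lengthening of $1.51\%$ suffices.
\end{example}

\section{The Tukey--Kramer conjecture}\label{sec5}

To keep the exact widths $c\,d_{ij}$, we use a second path, along which the same number $t$ is added to every $d_{ij}$.

\begin{proposition}\label{prop:crit}
Suppose that
\begin{equation}\label{crit}
q_1(n)^2\geq q_0(n)\,q_2(n)
\end{equation}
for every $n\in\Lambda$ that is relevant for $q_1+tq_0$ for some $t>0$. Then $\Psi_X(c)\geq\Psi_k(c)$ for all $c>0$.
\end{proposition}
\begin{proof}
For $t>0$, put
\[
A_t=q_2+2tq_1+t^2q_0,\qquad G_t=c(q_1+tq_0).
\]
Both are positive definite by Lemma \ref{lem:root}(iii), and $\dot A_t=2G_t/c$. In Proposition \ref{prop:main}, with $\lambda=1/c$ and $\mu=0$, the coefficient of $\kappa_n$ is
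\[
c\Bigl(q_0(n)-\frac{(q_1(n)+tq_0(n))^2}{A_t(n)}\Bigr)=c\,\frac{q_0(n)q_2(n)-q_1(n)^2}{A_t(n)}\leq0 .
\]
Thus $\varphi(A_t,G_t)=\varphi(A_t/t^2,G_t/t)$ is nonincreasing, and it tends to $\varphi(q_0,cq_0)=\Psi_k(c)$ as $t\to\infty$.

Let $X'$ and $X''$ be centered normal vectors with covariance forms $q_1$ and $q_0$, such that $X,X',X''$ are independent. Then $X^t=X+\sqrt{2t}\,X'+tX''$ has covariance form $A_t$. By Lemma \ref{lem:root}(i),
\[
\Prob\bigl(|X^t_i-X^t_j|\leq c(d_{ij}+t)\ \text{for all } i\neq j\bigr)\geq\varphi(A_t,G_t)\geq\Psi_k(c).
\]
Let $t\to0$ and use \eqref{fatou}.
\end{proof}

For a root, \eqref{crit} is an equality. So only the facets that we added, in passing to the Voronoi polyhedron, have to be examined. We recall that $(d_{ij})$ is a \emph{tree metric} if
\begin{equation}\label{four}
d_{il}+d_{jm}\leq\max(d_{ij}+d_{lm},\ d_{im}+d_{jl})
\end{equation}
for all indices $i,j,l,m$, not necessarily distinct.

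\begin{theorem}\label{th:exact}
Let $k\geq2$. The inequality $\Psi_X(c)\geq\Psi_k(c)$ holds for all $c>0$ in each of the following cases:
\begin{enumerate}
\item[(i)] the numbers $d_{ij}$ $(i\neq j)$ take at most two values;
\item[(ii)] $(d_{ij})$ is a tree metric.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n$ be relevant for $q_1+tq_0$, and suppose that $n$ is not a root. Then $\nu=\frac12\sum_i|n_i|\geq2$. By a \emph{decomposition} of $n$ we mean an expression $n=\varepsilon_1+\dots+\varepsilon_\nu$ in which each $\varepsilon_s$ is a root $e_i-e_j$ with $n_i>0>n_j$. Any such root occurs in some decomposition.

Split the terms of a decomposition into two nonempty groups, with sums $n'$ and $n''$. These vectors are nonzero, and $q_0(n',n'')\geq0$ because their coordinates never have opposite signs. Lemma \ref{lem:facet}(ii) gives
\begin{equation}\label{cut}
q_1(n',n'')<0 .
\end{equation}

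In case (ii), choose a decomposition that minimizes $\sum_sq_1(\varepsilon_s)$. For two of its terms $e_i-e_j$ and $e_l-e_m$, minimality gives $d_{ij}+d_{lm}\leq d_{im}+d_{jl}$. By \eqref{four} and \eqref{roots}, we get $q_1(e_i-e_j,e_l-e_m)\geq0$. This contradicts \eqref{cut}. So every relevant vector is a root, and Proposition \ref{prop:crit} applies.

In case (i), write $d_{ij}=\delta+\beta\Gamma_{ij}$ for $i\neq j$, with $\delta\geq0$, $\beta>0$ and $\Gamma_{ij}\in\{0,1\}$, and put $\Gamma_{ii}=0$. Then $q_1=\delta q_0+\beta q_\Gamma$ and $q_2=\delta^2q_0+(2\delta\beta+\beta^2)q_\Gamma$, so that
\[
q_1(n)^2-q_0(n)q_2(n)=\beta^2q_\Gamma(n)\bigl(q_\Gamma(n)-q_0(n)\bigr).
\]
It is enough to prove $q_\Gamma(n)\leq0$.

For any decomposition, the numbers $w_{ss'}=2q_\Gamma(\varepsilon_s,\varepsilon_{s'})$ $(s\neq s')$ are integers by \eqref{roots}. By \eqref{cut} and $q_0(n',n'')\geq0$, their sum across any splitting of $\{1,\dots,\nu\}$ is at most $-1$. We claim that every symmetric integer array with this property satisfies
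\[
\sum_{s<s'}w_{ss'}\leq-(\nu-1).
\]
This is trivial for $\nu=1$. For $\nu\geq2$, some entry is at most $-1$. Merge its two indices into one, adding their entries with the other indices. The new array has the same property, and the claim follows by induction.

Since some $w_{ss'}$ is negative, \eqref{roots} shows that $\Gamma_{ij}=0$ for some $i,j$ with $n_i>0>n_j$. Take a decomposition that contains this root. Then $\sum_sq_\Gamma(\varepsilon_s)\leq\nu-1$, and
\[
q_\Gamma(n)=\sum_sq_\Gamma(\varepsilon_s)+\sum_{s<s'}w_{ss'}\leq0 .\qedhere
\]
\end{proof}

\begin{example}
In a connected partially balanced block design with two associate classes, the variance of an estimated treatment difference depends only on the class of the pair \cite{bs}. Case (i) thus covers all group divisible, triangular and Latin square type designs. Case (ii) includes all ultrametrics, and hence balanced nested random effects of any depth. For $k=3$, condition \eqref{four} is the triangle inequality, and we recover the theorem of \cite{brown}.
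\end{example}

For an arbitrary covariance, we have the following.

\begin{theorem}\label{th:asym}
There are numbers $\epsilon_k\to0$ such that
\[
\Psi_X(c)\geq\Psi_k(c)-\epsilon_k
\]
for every centered normal vector $X$ in $\R^k$ and every $c>0$.
\end{theorem}

The $d_{ij}$ may be of very different sizes, so Theorem \ref{th:newton} cannot be applied to $X$ itself. We show that the pairs which matter have a rigid structure, and we use it to build another normal vector to which Theorem \ref{th:newton} applies with negligible loss. The details are in the appendix.

\begin{remark}
If the covariance is known only up to a factor, the threshold $c$ is multiplied by a positive random variable independent of $X$. Our inequalities hold for all $c$ simultaneously. By conditioning, Theorems \ref{th:newton}, \ref{th:exact} and \ref{th:asym} therefore hold for the studentized procedure too, with any number of degrees of freedom.
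\end{remark}

\begin{remark}\label{rem:open}
The hypothesis of Proposition \ref{prop:crit} can fail. Let $k=4$, $d_{13}=1.1$, $d_{24}=0.9$, $d_{14}=d_{23}=1$ and $d_{12}=d_{34}=1.001$. The vector $n=(1,1,-1,-1)$ is relevant, but $q_1(n)^2<4<q_0(n)q_2(n)$. A proof of \eqref{TK} along these lines would have to offset such facets against the term $w\cdot\bar z$ that we discarded in Lemma \ref{lem:centroid}. We have not been able to do this.
\end{remark}

\appendix
\section{Proof of Theorem \ref{th:asym}}

Fix $\alpha\in(0,1)$, and define $c=c(k)$ by $\Psi_k(c)=1-\alpha$. We prove that
\begin{equation}\label{goal}
1-\Psi_X(c)\leq\alpha+o(1)\qquad(k\to\infty).
\end{equation}
All the estimates $o(\cdot)$ and $O(\cdot)$ below are uniform in $X$. Since $\Psi_X$ and $\Psi_k$ are nondecreasing, the theorem follows by applying \eqref{goal} to a finite grid of values of $\alpha$.

Let $\bar\Phi$ be the standard normal tail, and define $\beta_k$ by $k\bar\Phi(\beta_k)=1$. If $R$ is the range of $k$ independent standard normal variables, then $\beta_k(R-2\beta_k)$ converges in law to the sum of two independent Gumbel variables \cite[Sections 1.5 and 1.8]{llr}. Put $a=c/\sqrt2$, so that $\Psi_k(c)=\Prob(R\leq2a)$. Then $a=\beta_k+O(1/\beta_k)$. Hence $c\to\infty$, and
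\begin{equation}\label{ev}
k\bar\Phi(a)=O(1),\qquad k^2\bar\Phi(c)=O(c),\qquad \Psi_k(c-c^{-4/3})=1-\alpha-o(1).
\end{equation}
Put $L=\log c$ and $a'=a+L^2/c$. From $\bar\Phi(a+y)\leq e^{-ay}\bar\Phi(a)$ for $y\geq0$, we obtain
\begin{equation}\label{aprime}
k\bar\Phi(a')=O(e^{-L^2/2}),
\end{equation}
which is smaller than every power of $1/c$.

By \eqref{fatou}, we may assume $d_{ij}>0$ for $i\neq j$. Write $X_i=v_i\cdot Z$, where $v_i\in\R^k$ and $Z$ is standard normal. For a pair $e=\{i,j\}$, let $u_e=(v_i-v_j)/d_{ij}$, in either order. This is a unit vector. We say that $e$ \emph{fails} if $|u_e\cdot Z|>c$, an event of probability $O(c/k^2)$. A set of pairs is \emph{negligible} if the probability that one of them fails is $o(1)$. In particular, any set of $O(k^2/c^2)$ pairs is negligible. Matrix norms are Frobenius norms.

\step1 We first compare the length of a pair with the local scales at its two ends. Let $m=\lceil k/c^2\rceil$, and let $r_i$ be the distance from $v_i$ to the $m$-th nearest of the other points $v_j$. Call $\{i,j\}$ \emph{balanced} if
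\[
\max(r_i,r_j)\leq d_{ij}\leq12\min(r_i,r_j).
\]
We show that the unbalanced pairs form a negligible set. At most $km=O(k^2/c^2)$ pairs violate the first inequality, so we need only consider the second.

Go through the indices in increasing order of $r_i$. Select $i$ if the closed ball with center $v_i$ and radius $r_i$ is disjoint from the balls already selected. At most $k/m\leq c^2$ indices are selected, and each $j$ has a selected $l$ with $d_{jl}\leq2r_j$. By \eqref{aprime}, with probability $1-o(1)$ we have $|X_i-X_l|\leq a'd_{il}$ for all $i$ and all selected $l$. On this event, if $d_{ij}>12r_j$, then
\[
|X_i-X_j|\leq a'(d_{il}+d_{jl})\leq a'(d_{ij}+4r_j)\leq\tfrac43a'd_{ij}\leq c\,d_{ij}
\]
for large $k$.

\step2 Next we remove the pairs whose directions are concentrated in few dimensions. Put $\tau=L^2/c^2$. For a set $\cE$ of pairs, put $Q(\cE)=\sum_{e\in\cE}u_eu_e^\top$. We find a set $\cE_0$ of balanced pairs, with negligible complement, such that
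\begin{equation}\label{spread}
\|Q(\cE)\|\leq\tau|\cE|\qquad\text{whenever $\cE\subset\cE_0$ and $|\cE|\geq k^2/c^2$}.
\end{equation}

Start with all balanced pairs. As long as a subset $\cE$ of the current set violates \eqref{spread}, put $T=Q(\cE)/\|Q(\cE)\|$ and delete every pair with $u_e^\top Tu_e\geq\tau/2$. The numbers $u_e^\top Tu_e$ lie in $[0,1]$, and their mean over $\cE$ exceeds $\tau$. So each round deletes at least $\tau|\cE|/2$ pairs, and there are at most $c^4$ rounds.

To see that the deleted pairs are negligible, we use a truncated first moment. If $T$ is positive semidefinite and $\|T\|\leq1$, then $S_T=Z^\top TZ-\tr T$ satisfies
\begin{equation}\label{LM}
\Prob(S_T\geq2\sqrt y+2y)\leq e^{-y},\qquad \Prob(S_T\leq-2\sqrt y)\leq e^{-y}\qquad(y>0);
\end{equation}
see \cite[Lemma 1]{lm}. Hence, with probability $1-o(1)$, we have $S_T\leq L^2/8$ for the matrices $T$ of all rounds.

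Let $e$ be deleted by $T$. Write $Z=xu_e+Z'$ with $Z'\perp u_e$, and condition on a value of $x$ with $|x|>c$. Put $\theta=u_e^\top Tu_e$ and $M=x^2\theta\geq L^2/2$. Then
\[
S_T=M-\theta+2x\,(Tu_e)\cdot Z'+S_{T'},
\]
where $T'$ is the compression of $T$ to $u_e^\perp$. The third term is centered normal with variance at most $4x^2|Tu_e|^2\leq4M$. If $S_T\leq L^2/8$, then one of the last two terms is at most $-M/4$. By \eqref{LM} and the normal tail bound, this has conditional probability at most $2e^{-L^2/256}$. Summing over $e$, we find that a deleted pair fails with probability at most $o(1)+O(c\,e^{-L^2/256})=o(1)$.

\step3 We now show that, after a subspace of small dimension is projected out, the points $v_i$ are nearly orthogonal. For a subspace $U$, let $\Pi_U$ be the orthogonal projection onto it and put $\Pi=I-\Pi_U$. For $e=\{i,j\}$, put
\[
R_i=\Pi v_i,\qquad \sigma_i=|R_i|,\qquad \omega_e=|\Pi_Uu_e|^2,\qquad \eta_e=\frac{R_i\cdot R_j}{d_{ij}^2}.
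\]
Then
\begin{equation}\label{pyth}
\sigma_i^2+\sigma_j^2=d_{ij}^2(1+2\eta_e-\omega_e).
\end{equation}
Let $\cE\subset\cE_0$ with $|\cE|\geq k^2/c^2$. Regard $\cE$ as a graph, discard its isolated vertices, and suppose that all degrees are at least $pk$. We claim that there is a subspace $U$ with
\begin{equation}\label{dec}
\begin{gathered}
\dim U=O\Bigl(\frac{|\cE|}{p^2k^2}\Bigr),\qquad
\sum_{e\in\cE}\omega_e=O\Bigl(\frac{\tau|\cE|^{3/2}}{pk}\Bigr),\\
\sum_{e\in\cE}\eta_e^2=O\Bigl(\frac{\tau^2|\cE|^2}{p^2k^2}\Bigr).
\end{gathered}
\end{equation}

Give the edge $\{i,j\}$ the weight $d_{ij}^{-2}$, and let $D_i$ be the total weight at $i$. Because the pairs are balanced, $D_i\geq pk/(144r_i^2)$. Therefore
\begin{equation}\label{deg}
\sqrt{D_iD_j}\geq\frac{pk}{144\,d_{ij}^2}\qquad(\{i,j\}\in\cE).
\end{equation}
Let $K$ be the symmetric matrix with entries $d_{ij}^{-2}/\sqrt{D_iD_j}$ on the edges and $0$ elsewhere. By \eqref{deg}, $\|K\|^2=O(|\cE|/(pk)^2)$. At most $4\|K\|^2$ eigenvalues of $K$ exceed $1/2$.

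Let $V$ be the matrix with rows $\sqrt{D_i}\,v_i^\top$. Then $Q:=Q(\cE)=V^\top(I-K)V$. Let $U$ be spanned by the vectors $V^\top\phi$, where $\phi$ runs over the eigenvectors of $K$ with eigenvalue greater than $1/2$. This gives the first estimate in \eqref{dec}. The second follows from \eqref{spread} and
\[
\sum_e\omega_e=\tr(\Pi_UQ)\leq\sqrt{\dim U}\,\|Q\|.
\]
The columns of $V\Pi$ are orthogonal to the eigenvectors just chosen. Hence $0\preceq\Pi V^\top V\Pi\preceq2\Pi Q\Pi$, and
\[
\sum_{i,j}D_iD_j(R_i\cdot R_j)^2=\|V\Pi V^\top\|^2=\|\Pi V^\top V\Pi\|^2\leq4\|Q\|^2 .
\]
With \eqref{deg} and \eqref{spread}, this gives the third estimate.

\step4 We show that every $\cE\subset\cE_0$ with $|\cE|\leq k^2/L^8$ is negligible. The union bound alone would give only $O(c/L^8)$.

Suppose that $\rho k^2$ pairs remain, with $\rho\geq2/c^2$. Repeatedly remove a vertex whose degree is positive and less than $\rho k/2$, together with its edges. This removes at most half of the pairs. The pairs left form a \emph{piece}, to which Step 3 applies with $p=\rho/2$. Set the piece aside, and start again with the removed pairs. The value of $\rho$ is at least halved each time. We obtain $O(L)$ pieces and a negligible remainder of fewer than $2k^2/c^2$ pairs.

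Each piece has its own subspace $U$, for which
\begin{equation}\label{piece}
\sum_e\omega_e=O(\tau\sqrt\rho\,k^2),\qquad \sum_e\eta_e^2=O(\tau^2k^2).
\end{equation}
Let $\Omega$ be the event that $|R_i\cdot Z|\leq a'\sigma_i$ for all $i$ and all pieces. By \eqref{aprime}, it has probability $1-o(1)$. We claim that, for $e$ in a piece,
\begin{equation}\label{window}
\Prob(\Omega\mid e\text{ fails})=O\bigl(L^2/c+c|\eta_e|+c\,\omega_e+\sqrt{\omega_e}\bigr).
\end{equation}

We may assume that $|\eta_e|,\omega_e\leq1/c$, since otherwise the claim is trivial. By scaling and symmetry, we may also assume that $d_{ij}=1$ and that $e$ fails with $x=(v_i-v_j)\cdot Z>c$. Put $W=\Pi_U(v_i-v_j)\cdot Z$. Given $x$, the variable $W$ has mean $x\omega_e$ and variance at most $\omega_e$. Hence
\[
\mathbf E(|W|\mid x>c)=O(c\,\omega_e+\sqrt{\omega_e}).
\]
On $\Omega$, the identity $x=R_i\cdot Z-R_j\cdot Z+W$ implies
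\begin{equation}\label{interval}
c-a'\sigma_j-W\leq R_i\cdot Z\leq a'\sigma_i .
\end{equation}

If $\min(\sigma_i,\sigma_j)<1/4$, then \eqref{pyth} gives $a'(\sigma_i+\sigma_j)\leq0.9c$ for large $k$. In that case \eqref{interval} forces $W\geq c/10$, and Markov's inequality gives \eqref{window}.

Otherwise, condition on $x$ and $\Pi_UZ$. Then $R_i\cdot Z$ is normal with variance $(\sigma_i^2\sigma_j^2-\eta_e^2)/(1-\omega_e)$, which is bounded away from $0$. By \eqref{pyth}, $\sigma_i+\sigma_j\leq\sqrt2(1+|\eta_e|)$. So the interval in \eqref{interval} has length at most $O(L^2/c+c|\eta_e|)+|W|$. This proves \eqref{window}.

Multiply \eqref{window} by $O(c/k^2)$ and sum over a piece, which has at most $\rho k^2$ pairs. By \eqref{piece} and the Cauchy--Schwarz inequality, the sum is
\[
O\bigl(L^2\rho+c^2\tau\sqrt\rho+c\sqrt\tau\,\rho^{3/4}\bigr)=O(L^2\sqrt\rho).
\]
The values of $\rho$ are at most $L^{-8}$ and decrease geometrically. The total over all pieces is therefore $O(L^{-2})=o(1)$.

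\step5 Finally, we construct the vector to which Theorem \ref{th:newton} is applied. We write $\tO(y)$ for a quantity bounded in absolute value by $y$ times a fixed power of $L$.

From $\cE_0$, repeatedly remove the vertices whose degree is positive and less than $k/L^8$. The pairs removed are negligible by Step 4. If no pair is left, then \eqref{goal} holds. Otherwise at least $k^2/(2L^{16})\geq k^2/c^2$ pairs are left, and we apply Step 3 with $p=L^{-8}$. We get a single subspace $U$ of dimension $O(L^{16})$. By \eqref{dec} and Markov's inequality, all but $k^2/L^8$ of the remaining pairs satisfy
\begin{equation}\label{small}
\omega_e=\tO(c^{-2}),\qquad \eta_e=\tO(c^{-2}).
\end{equation}
We discard the others, again by Step 4.

Put $\xi_i=R_i\cdot Z/\sigma_i$ if $\sigma_i>0$, and $\xi_i=0$ otherwise. Let $\Omega'$ be the event that all $|\xi_i|\leq a'$ and $|\Pi_UZ|\leq L^9$. It has probability $1-o(1)$. Consider a remaining pair, scaled so that $d_{ij}=1$, and define $W$ as in Step 4. On $\Omega'$ we have $|W|\leq L^9\sqrt{\omega_e}=\tO(1/c)$. If the pair fails on $\Omega'$, then $a'(\sigma_i+\sigma_j)\geq c-\tO(1/c)$. By \eqref{pyth} and \eqref{small}, it follows that $(\sigma_i-\sigma_j)^2=\tO(c^{-2})$, and so
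\begin{equation}\label{sig}
\sigma_i/d_{ij}=2^{-1/2}+\tO(1/c),\qquad \sigma_j/d_{ij}=2^{-1/2}+\tO(1/c).
\end{equation}
This condition does not involve $Z$. We discard the pairs that violate it, since they cannot fail on $\Omega'$.

For $\sigma_i>0$, define $s_i$ by rounding $\log\sigma_i$ down to a grid of mesh $c^{-1/2}$ and exponentiating. If the grid is shifted uniformly at random, a pair satisfying \eqref{sig} has $s_i\neq s_j$ with probability $\tO(c^{-1/2})$. So we can fix a shift for which at most $k^2/L^8$ pairs have $s_i\neq s_j$. We discard these by Step 4. Now put
\[
y_i=\frac1{\sqrt2}\Bigl(\frac{R_i}{\sigma_i}+\frac{\Pi_Uv_i}{s_i}\Bigr),\qquad Y_i=y_i\cdot Z,
\]
with $y_i=0$ if $\sigma_i=0$. The $y_i$ are deterministic, so $Y$ is a centered normal vector.

Let $e=\{i,j\}$ be one of the pairs still left, scaled so that $d_{ij}=1$. Put $\bar\sigma=(\sigma_i+\sigma_j)/2$ and $s=s_i=s_j=\bar\sigma(1+O(c^{-1/2}))$. By \eqref{small} and \eqref{sig},
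\begin{equation}\label{varY}
|y_i-y_j|^2=1-\frac{\eta_e}{\sigma_i\sigma_j}+\frac{\omega_e}{2s^2}=1-2\eta_e+\omega_e+\tO(c^{-5/2}).
\end{equation}
Suppose that $\Omega'$ occurs and that $X_i-X_j=\sigma_i\xi_i-\sigma_j\xi_j+W>c$. Then
\[
\sigma_i(a'-\xi_i)+\sigma_j(a'+\xi_j)\leq a'(\sigma_i+\sigma_j)-c+W\leq\tO(1/c).
\]
Both terms on the left are nonnegative, so $\xi_i+\xi_j=\tO(1/c)$. Hence
\[
\bar\sigma(\xi_i-\xi_j)+W=X_i-X_j-\tfrac12(\sigma_i-\sigma_j)(\xi_i+\xi_j)\geq c-\tO(c^{-2}).
\]
By \eqref{pyth}, $1/(\sqrt2\,\bar\sigma)\geq(1+2\eta_e-\omega_e)^{-1/2}\geq1-\eta_e+\omega_e/2$. Consequently,
\begin{align*}
Y_i-Y_j=\frac{\xi_i-\xi_j+W/s}{\sqrt2}
&=\frac{\bar\sigma(\xi_i-\xi_j)+W}{\sqrt2\,\bar\sigma}+\tO(c^{-3/2})\\
&\geq c\Bigl(1-\eta_e+\frac{\omega_e}2\Bigr)-\tO(c^{-3/2}).
\end{align*}
Comparing this with \eqref{varY}, we obtain for large $k$
\[
Y_i-Y_j>\frac{c-c^{-4/3}}2\,\bigl(1+|y_i-y_j|^2\bigr).
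\]
Apply Theorem \ref{th:newton} to $Y$, with its parameter $s$ equal to $1$. The probability that the last inequality holds for some $i\neq j$ is at most $1-\Psi_k(c-c^{-4/3})$, which is $\alpha+o(1)$ by \eqref{ev}. The complement of $\Omega'$ and the failures among the discarded pairs contribute $o(1)$. This proves \eqref{goal}. \qed

\begin{thebibliography}{99}
\bibitem{anderson} T. W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.
\bibitem{bs} R. C. Bose and T. Shimamoto, Classification and analysis of partially balanced incomplete block designs with two associate classes, \emph{J. Amer. Statist. Assoc.} 47 (1952), 151--184.
\bibitem{brown} L. D. Brown, A note on the Tukey--Kramer procedure for pairwise comparisons of correlated means, in \emph{Design of Experiments: Ranking and Selection}, Marcel Dekker, 1984, 1--6.
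\bibitem{cs} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.
\bibitem{fernique} X. Fernique, R\'egularit\'e des trajectoires des fonctions al\'eatoires gaussiennes, in \emph{Lecture Notes in Math.} 480, Springer, 1975, 1--96.
\bibitem{hayter84} A. J. Hayter, A proof of the conjecture that the Tukey--Kramer multiple comparisons procedure is conservative, \emph{Ann. Statist.} 12 (1984), 61--75.
\bibitem{hayter89} A. J. Hayter, Pairwise comparisons of generally correlated means, \emph{J. Amer. Statist. Assoc.} 84 (1989), 208--213.
\bibitem{ht} Y. Hochberg and A. C. Tamhane, \emph{Multiple Comparison Procedures}, Wiley, 1987.
\bibitem{koyama1} T. Koyama, Holonomic modules associated with multivariate normal probabilities of polyhedra, arXiv:1311.6905.
\bibitem{koyama2} T. Koyama, Holonomic gradient method for the probability content of a simplex region with a multivariate normal distribution, arXiv:1512.06564.
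\bibitem{kramer} C. Y. Kramer, Extension of multiple range tests to group correlated adjusted means, \emph{Biometrics} 13 (1957), 13--18.
\bibitem{lm} B. Laurent and P. Massart, Adaptive estimation of a quadratic functional by model selection, \emph{Ann. Statist.} 28 (2000), 1302--1338.
\bibitem{llr} M. R. Leadbetter, G. Lindgren and H. Rootz\'en, \emph{Extremes and Related Properties of Random Sequences and Processes}, Springer, 1983.
\bibitem{nw} D. Q. Naiman and H. P. Wynn, Abstract tubes, improved inclusion--exclusion identities and inequalities and importance sampling, \emph{Ann. Statist.} 25 (1997), 1954--1983.
\bibitem{plackett} R. L. Plackett, A reduction formula for normal multivariate integrals, \emph{Biometrika} 41 (1954), 351--360.
\bibitem{prekopa} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\bibitem{rsd} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski theorem, \emph{Ann. of Math.} 199 (2024), 1--49.
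\bibitem{schoenberg} I. J. Schoenberg, Metric spaces and positive definite functions, \emph{Trans. Amer. Math. Soc.} 44 (1938), 522--536.
\bibitem{sidak} Z. \v Sid\'ak, Rectangular confidence regions for the means of multivariate normal distributions, \emph{J. Amer. Statist. Assoc.} 62 (1967), 626--633.
\bibitem{tukey} J. W. Tukey, The problem of multiple comparisons, manuscript, 1953; in \emph{The Collected Works of John W. Tukey}, Vol. VIII, Chapman \& Hall, 1994.
\end{thebibliography}

\end{document}
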